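# Entropy-driven noise-induced order in two dimensions: a rigorous phase diagram and an exact Ising solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory and simulations indicate that relaxational systems with a field-dependent kinetic coefficient order when the noise is increased, with Ising critical behavior. We prove that the standard model of this kind on the square lattice has a single, sharp noise-induced transition at which the susceptibility diverges, provided the coupling exceeds a strictly positive threshold. We determine the critical line at strong coupling and find a logarithmic term that Weiss theory misses. We then solve exactly a second model of the same family, which agrees with the first to lowest order in the field and its gradients. Its critical noise and order parameter are obtained in closed form, and its exponents are those of the two-dimensional Ising model.

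---

Random forcing can create long-range order in an extended system that would be disordered without it [1]. The first such transitions were traced to a short-time instability of the disordered state [2]. Ibañes, García-Ojalvo, Toral and Sancho [3] found a different, entropic route, in a family of models whose stationary distribution is explicit. Their evidence for the transition was a Weiss approximation together with simulations. They assigned it to the Ising class on the basis of a Landau expansion and a data collapse. Later studies treated Itô noise [4] and more general coefficients [5] with the same tools. To our knowledge, even the existence of the transition has not been proved in any finite dimension. The related entropic order of equilibrium lattice gases [6] has recently been established [7], but for quite different models. The new sharpness theorems for real-valued spins [8,9] do not apply either, because they require single-site weights that decay faster than every Gaussian.

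In this Letter we derive the phase diagram of the model of Ref. [3] without approximations (Theorem 1) and obtain the asymptotic form of its critical line (Theorem 2). We then exhibit a member of the same family for which Ising critical behavior can be proved (Theorem 3).

Consider a real field on the square lattice that obeys

$$\dot\phi_x=-\Gamma(\phi_x)\frac{\partial V}{\partial\phi_x}+\Gamma(\phi_x)^{1/2}\xi_x,\qquad \langle\xi_x(t)\xi_y(t')\rangle=2\varepsilon\,\delta_{xy}\,\delta(t-t'),\tag{1}$$

with centered Gaussian noise. The probability current along $\phi_x$ is $-\Gamma P\,\partial V-\varepsilon\Gamma^{1-s}\partial(\Gamma^sP)$, where $s=1/2$ in the Stratonovich interpretation and $s=1$ in that of Itô. We allow any $0<s\le1$. The current vanishes for

$$P_{\rm st}\propto e^{-V/\varepsilon}\prod_x\Gamma(\phi_x)^{-s}.\tag{2}$$

The model of Ref. [3] is

$$V=\frac a2\sum_x\phi_x^2+\frac K2\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2,\qquad \Gamma(\phi)=\frac1{1+c\phi^2},\tag{3}$$

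with $a,c,K>0$. We set $\phi=0$ outside $\Lambda_n=[-n,n]^2$ and let $n\to\infty$. The order parameter $M$ is obtained by adding $-h\sum_x\phi_x$ to $V$ and letting $h\downarrow0$ in the infinite-volume average $\langle\phi_0\rangle$. The susceptibility at $h=0$ is $\chi=\varepsilon^{-1}\sum_x\langle\phi_0\phi_x\rangle$.

**Theorem 1.** *For model (3) there is a critical noise $\varepsilon_c\in[a/(2sc),\infty]$ with the following properties.*

*(i) For $\varepsilon<\varepsilon_c$, correlations decay exponentially and $M=0$. If $\varepsilon_c$ is finite, then $\chi\ge1/[2sc(\varepsilon_c-\varepsilon)]$.*

*(ii) For $\varepsilon>\varepsilon_c$, $M$ is positive and strictly increasing, so there is no reentrance. Near $\varepsilon_c$, $M\ge{\rm const}\,(\varepsilon-\varepsilon_c)$.*

*(iii) There is a threshold $K_*\in[a/(8s),\infty)$ such that $\varepsilon_c=\infty$ for $K<K_*$ and $\varepsilon_c<\infty$ for $K>K_*$. For Stratonovich and Itô noise, $\varepsilon_c<\infty$ whenever $K\ge a$.*

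The last statement covers the coupling $K=a$ simulated in Ref. [3]. The bound $K_*>0$ corrects the conclusion of Ref. [4] that no minimum coupling is needed.

To prepare the proof, put $\kappa=K/a$, $g=2sc\varepsilon/a$ and $\varphi=\phi\sqrt{K/\varepsilon}$. The weight (2) becomes

$$\prod_{\langle xy\rangle}e^{\varphi_x\varphi_y}\prod_xe^{-2\varphi_x^2-U(\varphi_x)},\qquad U(\varphi)=\frac{\varphi^2}{2\kappa}-s\ln\Big(1+\frac{g\varphi^2}{2s\kappa}\Big).\tag{4}$$

The potential $U$ is bistable for $g>1$. It is a convex function of $\varphi^2$, and it satisfies

$$\varphi U'(\varphi)>\varphi^2/\kappa-2s.\tag{5}$$

We write $G(x,y)=\langle\varphi_x\varphi_y\rangle$, so that $K\chi=\sum_xG(0,x)$. The symbols $C,c_1,c_2$ denote positive constants that may change from line to line.

Given the amplitudes $r_x=|\varphi_x|$, the signs form an Ising ferromagnet with couplings $r_xr_y$. Its random-cluster representation adds a bond configuration $\omega$, in which an open bond has weight $2\sinh r_xr_y$ and a closed one has weight $e^{-r_xr_y}$. We use these standard consequences of the Griffiths and FKG inequalities [8,10]:

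- The amplitudes satisfy the FKG lattice condition, and increasing functions of $(r,\omega)$ are positively correlated.
- Correlations increase, and $r$ increases stochastically, if we add couplings or positive fields, or multiply a single-site weight by an increasing function of $r_x$.

In particular the limits defining $M$ and $G$ are monotone. Since

$$-\partial_gU=\frac{\varphi^2}{2\kappa+g\varphi^2/s}\equiv p(r)\tag{6}$$

increases with $r$, all correlations of $\varphi$ increase with the noise.

The first lemma controls the amplitudes despite the merely Gaussian tails.

**Lemma 1.** *At $h=0$, in any box or torus and for every $\omega$, $\langle r_x^2\,|\,\omega\rangle\le7\kappa$. For fixed $\kappa$ and bounded $g$ there is an $R$ such that ${\rm Prob}(r_x\notin[1/R,R]\,|\,\omega)\le1/10$.*

*Proof.* Integration by parts in $r_x$ at fixed $\omega$ gives

$$\langle r_xU'(r_x)+4r_x^2\,|\,\omega\rangle=1+\sum_{xy\ \rm open}\langle r_xr_y\coth r_xr_y\,|\,\omega\rangle-\sum_{xy\ \rm closed}\langle r_xr_y\,|\,\omega\rangle .$$

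Choose the site with the largest conditional second moment $Q$. By (5) and $z\coth z\le1+z$, we have $(4+1/\kappa)Q\le5+2s+4Q$. This is the first claim.

Hence $r_x$ and its four neighbors are bounded with conditional probability as close to one as we wish. When the neighbors are bounded, the conditional density of $r_x$ has logarithmic derivative at least $-C$ on $(0,1]$. It is therefore at most $2e^C$ on $(0,1/2]$, which controls small values of $r_x$. ∎

The second lemma is a criterion of Simon–Lieb type [11] with arbitrary additional masses. Let $S\ni0$ be finite and let $\mu_x\ge0$. Denote by $G_{S,\mu}$ the correlation for the weight (4) on $S$, with $\varphi=0$ outside, multiplied by $\prod_xe^{-\mu_x\varphi_x^2/2}$. With $n_x$ the number of neighbors of $x$ outside $S$, define

$$\Phi(S,\mu)=\sum_{x\in S}(\mu_x+n_x)\,G_{S,\mu}(0,x).\tag{7}$$

**Lemma 2.** *If $\Phi(S,\mu)<1$ for some $S$ and $\mu$, then $G$ decays exponentially on $\mathbb Z^2$ and, uniformly, on all large tori. If $\chi<\infty$, then $\Phi(\Lambda_n,0)\to0$.*

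*Proof.* Write $U=F(\varphi^2/2)$. For $t=(t_x)$ with $t_x\ge0$, consider the factor $\exp\sum_x[F(\varphi_x^2/2)-F(\varphi_x^2/2+t_x)]$. Let $z(t)$ be its mean, and let $\langle\cdot\rangle_t$ be the average reweighted by it. The random-walk representation of Brydges, Fröhlich and Spencer [12] states that

$$\langle\varphi_0\,O(\varphi)\rangle=\int_0^\infty d\tau\;E\big[z(t^\tau)\,\langle\partial O/\partial\varphi_{X_\tau}\rangle_{t^\tau}\big].\tag{8}$$

Here $X$ starts at $0$, jumps to each neighbor at rate one and is killed on leaving the volume. Its local times up to time $\tau$ are $t^\tau$.

Because $F$ is convex, the reweighting factor decreases with the amplitudes. Thus $\langle\varphi_x\varphi_y\rangle_t\le G(x,y)$. For $t$ supported in $S$ we also have $e^{-\mu\cdot t}z(t)\le z_{S,\mu}(t)$, since the amplitudes are smaller in the system $(S,\mu)$.

Take $O=\varphi_y$ with $y\notin S$. Cut the walk when it first leaves $S$, or when a clock of rate $\mu_{X_\tau}$ first rings, whichever happens earlier. The second piece sums to a correlation in $\langle\cdot\rangle_t$. The two inequalities above then give

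$$G(0,y)\le\sum_{x\in S}G_{S,\mu}(0,x)\Big[\mu_xG(x,y)+\sum_{x'\sim x,\;x'\notin S}G(x',y)\Big].$$

Iterating this bound and using $G\le7\kappa$ proves the first claim. The second follows from $\Phi(\Lambda_n,0)\le2\sum_{x\in\partial\Lambda_n}G(0,x)$, where $\partial\Lambda_n=\Lambda_n\setminus\Lambda_{n-1}$. ∎

*Proof of Theorem 1(i).* Each $\Phi$ is continuous and increasing in $g$. By Lemma 2, the set where $\chi<\infty$ is therefore an interval $[0,g_c)$, and correlations decay exponentially on it. This defines $\varepsilon_c$.

Below we measure $h$ in units in which it couples to $\sum_x\varphi_x$. Equation (8) with $O=e^{h\sum\varphi_x}$ gives $\langle\varphi_0\rangle_h=h\int d\tau\,E\,z_h(t^\tau)$. The field increases the amplitudes, so $z_h\le z$. Hence $\langle\varphi_0\rangle_h\le hK\chi$, and $M=0$.

Equation (8) with $O=\varphi_y\varphi_x^2$ gives ${\rm Cov}(\varphi_0\varphi_y,\varphi_x^2)\le2G(0,x)G(x,y)$. Since $r^2/2\kappa-p(r)$ is increasing, it follows that

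$$\partial_gG(0,y)\le\kappa^{-1}\sum_xG(0,x)G(x,y).$$

In a finite box, $\Sigma=\max_x\sum_yG(x,y)$ thus obeys $\Sigma'\le\Sigma^2/\kappa$. Integrating from $g$ to $g_c$ and letting $n\to\infty$ yields $K\chi\ge\kappa/(g_c-g)$, which is the stated bound. At $g=0$ we have $\sum_xG(0,x)=\kappa$, so $g_c\ge1$. ∎

*Proof of Theorem 1(ii).* We follow the strategy of Duminil-Copin and Tassion [13], also used in Ref. [9], but we differentiate with respect to the noise. Work in $\Lambda_n$ with $h=0$ and $g_c\le g\le g_c+1$. Let $\theta_n$ be the probability that $\omega$ connects $0$ to $\partial\Lambda_n$. Call a closed bond *pivotal* if this connection is absent and opening the bond would create it. Let $\mathcal N$ be the number of pivotal bonds. We claim that, uniformly in $n$,

$$\frac{d\theta_n}{dg}\ge c_1\langle\mathcal N\rangle,\qquad 1-\theta_n\le14\kappa\,\langle\mathcal N\rangle .\tag{9}$$

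Let $f(r)$ be the connection probability given the amplitudes. Its derivative with respect to the coupling $J$ of a bond $e$ is $2/(1-e^{-2J})$ times the covariance of the connection event with $\omega_e$. By monotonicity of the random-cluster measure, this covariance is at least ${\rm Prob}(e\text{ open})\,{\rm Prob}(e\text{ pivotal})$. The first factor is at least $(1-e^{-2J})/2$. Therefore

$$\partial f/\partial r_x\ge\sum_{y\sim x}r_y\,{\rm Prob}(xy\text{ pivotal}\,|\,r).\tag{10}$$

Now $\theta_n'=\sum_x{\rm Cov}(f,p(r_x))$. By the lattice condition, each term is at least the mean of the covariance conditioned on all amplitudes other than $r_x$. That conditional covariance equals

$$\int_0^\infty du\;\frac{\partial f}{\partial r_x}\Big|_{r_x=u}\;{\rm Cov}\big(1_{r_x>u},\,p(r_x)\big).$$

If the neighbors of $x$ have amplitudes at most $R$, the conditional density of $r_x$ is bounded above and below on $[0,R+2]$. Since $p$ is strictly increasing, the covariance in the integrand then exceeds $c_2$ times that density for $u\in[1/R,R]$.

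Let $\mathcal G_x$ be the event that $r_x$ and its neighboring amplitudes in $\Lambda_n$ all lie in $[1/R,R]$. We have shown that $\theta_n'\ge c_2\sum_x\langle1_{\mathcal G_x}\,\partial f/\partial r_x\rangle$. Pivotality depends only on $\omega$, and ${\rm Prob}(\mathcal G_x|\omega)\ge1/2$ by Lemma 1. Together with (10), this proves the first inequality in (9).

For the second, let $S$ be the set of sites not connected to $\partial\Lambda_n$. Condition on $S\ni0$ and on the amplitudes outside $S$. All bonds leaving $S$ are closed. The field in $S$ therefore has the weight (4) with zero boundary values, multiplied by $\prod_xe^{-k_x|\varphi_x|}$, where $k_x=\sum_{y\sim x,\,y\notin S}r_y$.

The function $e^{-k|\varphi|}$ is a mixture of Gaussians. For a probability measure $\pi_k$ on $[0,\infty)$,

$$e^{-k|\varphi|}=\int\pi_k(d\mu)\,e^{-\mu\varphi^2/2},\qquad k\,{\rm sgn}(\varphi)\,e^{-k|\varphi|}=\int\pi_k(d\mu)\,\mu\varphi\,e^{-\mu\varphi^2/2},$$

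where the second identity follows by differentiation. Since $g\ge g_c$, Lemma 2 gives $\Phi(S,\mu)\ge1$ for every $\mu$. Multiply this inequality by the partition function of $(S,\mu)$ and integrate against $\prod_x\pi_{k_x}$. In the conditional average we obtain

$$1\le\sum_{x\in S}\big\langle\varphi_0\,(k_x\,{\rm sgn}\,\varphi_x+n_x\varphi_x)\big\rangle=\sum_{\substack{x\in S,\;y\notin S\\ x\sim y}}\big\langle r_0(r_x+r_y)\,1_{0\leftrightarrow x}\big\rangle .$$

Every bond that contributes is pivotal. Remove the conditioning and use $\langle r_0(r_x+r_y)|\omega\rangle\le14\kappa$. This completes the proof of (9).

Integrating (9) gives $\theta_n\ge1-e^{-c_2(g-g_c)}$. A field $h$ reweights $(r,\omega)$ by the product over clusters $\mathcal K$ of $\cosh(h\sum_{\mathcal K}r_x)$, which is an increasing function. Hence

$$\langle\varphi_0\rangle_h\ge\Big\langle r_0\tanh\Big(h\sum_{x\leftrightarrow0}r_x\Big)\Big\rangle\ge\frac{\theta_n}{2R}\tanh\frac{hn}{2R}.$$

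The last step uses Lemma 1: given $\omega$, with probability at least $1/2$ both the origin and half of its cluster have amplitudes at least $1/R$. Let $n\to\infty$ and then $h\downarrow0$. The limit is at least $(1-e^{-c_2(g-g_c)})/2R$, it is nondecreasing for all $g$, and $M$ is $\sqrt{\varepsilon/K}$ times it. ∎

*Proof of Theorem 1(iii).* At fixed $\varepsilon/K$, raising $K$ or $s$ multiplies the single-site weight by an increasing function of $r$. A threshold $K_*$ therefore exists, and it is finite by Theorem 2 below. For $S=\{0\}$, integration by parts and (5) give

$$\Phi(\{0\},0)=4\langle\varphi_0^2\rangle<\frac{4(1+2s)}{4+1/\kappa}.$$

The right side is at most one if $\kappa\le1/(8s)$. In that case no noise intensity orders the system.

It remains to find order at $s=1/2$, $\kappa=1$. We refine the comparison method of Wells [14]. The single-site law is $\nu\propto(1+g\varphi^2)^{1/2}e^{-5\varphi^2/2}$. As $g\to\infty$, $\varphi^2$ becomes exponentially distributed under $\nu$, with mean $2/5$.

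On a torus of even side, introduce an independent system $\varphi'$ with the same couplings. Its single-site law is $\nu$ on odd sites, while on even sites $\varphi'=\pm T$, with $T^2=0.404$. Put $u,v=(\varphi\pm\varphi')/\sqrt2$. The joint interaction is $\exp\sum_{\langle xy\rangle}(u_xu_y+v_xv_y)$. Integrating out an even site gives

$$\sum_{m,n}\frac{b_{mn}}{m!\,n!}\,\mathsf U^m\mathsf V^n,\tag{11}$$

where $\mathsf U,\mathsf V$ are the sums of $u,v$ over its neighbors and $b_{mn}=b_{nm}$ is the single-site mean of $u^mv^n$.

These coefficients vanish for odd $m+n$, and they are positive if both indices are even. As $g\to\infty$,

$$b_{11}=\tfrac12[\nu(\varphi^2)-T^2]\to-0.002,\qquad b_{31}=\tfrac14[\nu(\varphi^4)-T^4]\to0.039\ldots\tag{12}$$

For odd $n$ and $m=n+2k$, $b_{mn}$ is a positive multiple of $\sum_j\binom{2k}{2j}d_j$, where $d_j=T^{-2j}\nu[\varphi^{2j}(\varphi^2-T^2)^n]$ increases with $j$. For $n=1$ we have $d_0+d_1=4b_{31}/T^2>0$. For $n\ge3$,

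$$T^{-2n}d_0\ge\nu\big[(\varphi^2/T^2-1)^3\,1_{\varphi^2\ge2T^2}\big]-1,$$

and the average on the right tends to $e^{-2.02}(1+3/1.01+6/1.01^2+6/1.01^3)>2$. Thus, for large $g$, $b_{11}$ is the only negative coefficient.

Pair each even site with its right neighbor $y$. The series (11) is the sum of

$$\mathsf U\mathsf V\,\big[b_{11}+b_{31}(u_y^2+v_y^2)/6\big]\tag{13}$$

and a power series with nonnegative coefficients. After expanding, each odd site carries a monomial $u^mv^n$ times at most one bracket (13). By symmetry, its integral vanishes unless $m$ and $n$ are even. In that case the weight along each ray of the $(u,v)$ plane is an increasing function times $e^{-5(u^2+v^2)/2}$. The weighted mean of $u^2+v^2$ is then at least $2/5$. The integral is positive, because $b_{11}+b_{31}/15>0$ by (12).

Since $\varphi_y\varphi_z-\varphi'_y\varphi'_z=u_yv_z+v_yu_z$, we conclude that $G(y,z)\ge\langle\varphi'_y\varphi'_z\rangle$ for odd sites $y,z$.

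In the system $\varphi'$, integrate out an odd site whose neighbors are $T\sigma_1,\dots,T\sigma_4$. The result can be written as

$$\nu\Big(\cosh\Big[T\varphi\sum_i\sigma_i\Big]\Big)=\cosh\Big(J\sum_i\sigma_i\Big)\,e^{J_4(\sigma_1\sigma_2\sigma_3\sigma_4-1)},\qquad\cosh4J=\nu(\cosh4T\varphi).$$

The Cauchy–Schwarz inequality gives $\nu(\cosh2T\varphi)\le\cosh2J$, so $J_4\ge0$. The even spins are thus those of a square-lattice Ising model with coupling $J$ and additional ferromagnetic terms. As $g\to\infty$,

$$\cosh4J\to\sum_{k\ge0}\frac{(16T^2/5)^k}{(2k-1)!!}>3.02,$$

whereas the Ising critical point is $\cosh4J=3$. For large $g$ the even spins therefore have long-range order. By the Griffiths inequalities, so do the odd ones. Exponential decay of $G$ fails, and $g_c<\infty$. ∎

The equation $\Phi(\{0\},0)=1$ is exactly the Weiss condition for criticality. The mean-field critical noise of Ref. [3] is therefore a rigorous lower bound. That condition reads $\langle\varphi U'\rangle=0$ for a single site, and at large $\kappa$ it gives $g-1\simeq3/(8s\kappa)$. The true shift from the zero-dimensional threshold $g=1$ is larger by an unbounded factor.

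**Theorem 2.** *For model (3), as $K/a\to\infty$,*

$$\varepsilon_c=\frac a{2sc}\Big[1+\frac{3a}{4\pi sK}\ln\frac Ka+O\Big(\frac aK\Big)\Big].\tag{14}$$

The logarithm has the same origin as the mass counterterm of two-dimensional $\varphi^4$ theory, and we borrow the methods developed for that theory. Write

$$U=U_4-\mathcal R,\qquad U_4=\lambda(\varphi^4-6\rho\varphi^2),\qquad\lambda=\frac{g^2}{8s\kappa^2},\qquad\rho=\frac{2s\kappa(g-1)}{3g^2}.$$

The remainder $\mathcal R=s\int_0^{g\varphi^2/2s\kappa}y^2\,dy/(1+y)$ increases with $|\varphi|$. For $g\le2$ and $j\le2$ it obeys $|\mathcal R^{(j)}|\le C\kappa^{-3}|\varphi|^{6-j}$.

Given constants $\lambda_0>0$ and $D$, let $\ell$ be an odd integer nearest to $\kappa\sqrt{8s\lambda_0}$. Choose $g\in(1,2)$ so that

$$\rho=\frac1{2\pi}\ln\ell+D.\tag{15}$$

As $\kappa\to\infty$, $\lambda\ell^2\to\lambda_0$ and $g$ has the form of the bracket in (14). It suffices to find one pair $(\lambda_0,D)$ for which $g<g_c$ at all large $\kappa$, and another for which $g\ge g_c$.

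We need Nelson's estimate [15] in the following form. A bar denotes the average over an $\ell\times\ell$ square, and colons denote Wick ordering with respect to the Gaussian measure in use.

**Lemma 3.** *Let $\varphi$ be centered Gaussian on the square, with Dirichlet covariance $(-\Delta_D)^{-1}$ or Neumann covariance $(-\Delta_N+\ell^{-2})^{-1}$. Let $w$ be deterministic with $\overline{w^2}\le C$, and put $Y=\overline{:\!\varphi^4\!:}+6\,\overline{w:\!\varphi^2\!:}$. Then all moments of $e^{-Y}$ and of $\overline{w:\!\varphi^j\!:}$, $j\le4$, are bounded uniformly in $\ell$.*

*Proof.* The covariance is $\mathcal C(x,y)=\sum_{\mathbf p}e_{\mathbf p}(x)e_{\mathbf p}(y)/E_{\mathbf p}$. The $e_{\mathbf p}$ are bounded products of sines or cosines, orthonormal for the average, and $E_{\mathbf p}\ge c_1(1+|\mathbf p|^2)$. Let a subscript $k\ge2$ denote restriction to $|\mathbf p|\le k$.

The kernel $\mathcal C_{2k}-\mathcal C_k$ is bounded and has mean square $O(k^{-2})$. Summing over dyadic shells gives $\|\mathcal C_k\|_8\le C$ and $\|\mathcal C-\mathcal C_k\|_8\le Ck^{-1/4}$, in norms averaged over pairs of sites. By Wick's theorem and Hölder's inequality, the polynomials have bounded variance and ${\rm Var}(Y-Y_k)\le Ck^{-1/4}$.

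Hypercontractivity bounds their higher moments and gives ${\rm Prob}(|Y-Y_k|>1)\le Ce^{-c_1k^{1/16}}$. On the other hand $Y_k\ge-C\ln^2k$, because $\mathcal C_k(x,x)\le C\ln k$. The lower tail of $Y$ therefore decays faster than every exponential. ∎

*Proof of Theorem 2, disordered side.* Let $S$ be the $\ell\times\ell$ square centered at $0$, and let $G_0=(-\Delta_D)^{-1}$. Since $\sum_yG_0(x,y)n_y=1$, two Gaussian integrations by parts give the exact identity

$$\Phi(S,0)=1-\Big\langle\sum_xG_0(0,x)U''(\varphi_x)\Big\rangle+\Big\langle\sum_xG_0(0,x)U'(\varphi_x)\sum_yU'(\varphi_y)\Big\rangle.\tag{16}$$

The standard Green-function estimates [16] are

$$G_0(x,x)=\frac{\ln{\rm dist}(x,S^c)}{2\pi}+O(1),\qquad 0\le G_0(0,x)\le C\ln\frac{2\ell}{1+|x|},\qquad\overline{G_0(0,\cdot)}\ge c_1.$$

Set $w(x)=G_0(x,x)-\rho$. By (15) we can fix a negative $D$ such that $\overline{G_0(0,\cdot)\,w}\ge1$ for all large $\ell$. The averages of all powers of $w$ and of $G_0(0,\cdot)$ are bounded. Up to an additive constant in $U_4$,

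$$U_4=\lambda(:\!\varphi^4\!:+6w:\!\varphi^2\!:),\qquad U_4'=4\lambda(:\!\varphi^3\!:+3w\varphi),\qquad U_4''=12\lambda(:\!\varphi^2\!:+w).$$

By Lemma 3, each of the three sums in (16) has Gaussian $L^4$ norm $O(\lambda_0)+o(1)$. The $o(1)$ includes $\mathcal R$, which contributes $\kappa^{-1}$ times a power of $\ln\kappa$. The Gaussian mean of the first sum is at least $12\lambda_0+o(1)$.

The true measure is the Gaussian one reweighted by $e^{-W}$, where $W=\lambda\ell^2Y-\sum_x\mathcal R(\varphi_x)$. If $\max_x|\varphi_x|\le\ln^2\kappa$, then $W=\lambda\ell^2Y+o(1)$. The complementary event has Gaussian probability at most $e^{-c_1\ln^3\kappa}$. It is negligible, because $U\ge-s(g-1)^2/2$ implies $W\ge-C\ln^2\kappa$ everywhere. Lemma 3 now gives $\|e^{-W}-1\|_2=O(\lambda_0)+o(1)$. Consequently

$$\Phi(S,0)\le1-12\lambda_0+O(\lambda_0^2)+o(1).$$

This is below one for small fixed $\lambda_0$ and large $\kappa$, so $g<g_c$. ∎

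*Proof of Theorem 2, ordered side.* Replacing $U$ by $U_4$ lowers correlations. It therefore suffices to rule out exponential decay on tori for $U_4$. We adapt the block Peierls argument of Refs. [17].

Divide a torus whose side is a multiple of $2\ell$ into $N$ blocks of side $\ell$. The reference covariance $(-\Delta+\ell^{-2})^{-1}$ has diagonal $\frac1{2\pi}\ln\ell+O(1)$. Write this diagonal as $\rho-D'$, so that $D'=D+O(1)$. Relative to this Gaussian measure, each block carries the weight

$$\exp\big(-\lambda\ell^2\,\overline{:\!\varphi^4\!:}+A\,\overline{:\!\varphi^2\!:}\big),\qquad A=\tfrac12+6\lambda\ell^2D'.$$

Take $D$ large and $\lambda_0=1/(13D)$, so that $1/2\le A\le1$ for large $\kappa$. Shifting the field by $\sqrt{3D'}$ and applying Jensen's inequality bounds the partition function from below:

$$Z\ge\exp(9N\lambda\ell^2D'^2)\ge e^{ND/2}.\tag{17}$$

Let $Z_b$ be the part of $Z$ in which every block has $|\bar\varphi|\le b$. Bound each indicator by $\exp(b^2-:\!\bar\varphi^2\!:)$. The direct sum of the Neumann covariances of the blocks exceeds the reference covariance. The Neumann field is thus the reference field plus an independent Gaussian, and averaging over the latter converts one Wick ordering into the other. The Jensen and Cauchy–Schwarz inequalities give

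$$Z_b^{1/N}\le e^{b^2}\Big\langle e^{-2\lambda\ell^2\overline{:\varphi^4:}}\Big\rangle_{\rm Neu}^{1/2}\Big\langle e^{2A\overline{:\varphi^2:}-2:\bar\varphi^2:}\Big\rangle_{\rm Neu}^{1/2}\le Ce^{b^2}.\tag{18}$$

The first average is bounded by Lemma 3. In the second, the constant mode contributes at most $e$. The other modes have $E_{\mathbf p}\ge1+4|\mathbf p|^2\ge5$. They contribute $\prod_{\mathbf p}e^{-2A/E_{\mathbf p}}(1-4A/E_{\mathbf p})^{-1/2}$, which is bounded uniformly in $\ell$ and $D$.

We now use two consequences of reflection positivity [18]. The chessboard estimate bounds the probability that $k$ given blocks all have $|\bar\varphi|\le b$ by

$$(Z_b/Z)^{k/N}\le(Ce^{b^2-D/2})^k.$$

Gaussian domination states that $\langle\exp\sum_ej_e\nabla_e\varphi\rangle\le\exp(\frac12\sum_ej_e^2)$ for any real bond weights $j_e$. The difference of two adjacent block averages has the form $\sum_ej_e\nabla_e\varphi$, with $j$ supported in the two blocks and $\sum_ej_e^2\le2$. Hence $k$ given disjoint adjacent pairs all differ by at least $2b$ with probability at most $(2e^{-b^2})^k$.

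Call a block *bad* if $|\bar\varphi|\le b$, or if its average differs from that of a neighbor by at least $2b$. Among $k$ bad blocks, either half are of the first kind, or at least $k/28$ disjoint pairs of the second kind can be extracted. Choosing first $b$ and then $D$ large, we find that $k$ given blocks are all bad with probability at most $c_2^{\,k}$, with $c_2$ arbitrarily small.

Adjacent good blocks have the same sign. The Peierls contour count then shows that any two blocks are good and have equal signs with probability at least $3/4$, uniformly in $N$.

Let $\psi(y)=\max(-b,\min(b,y))$. Both $\psi(y)$ and $y-\psi(y)$ are odd and increasing, so the FKG inequality gives

$$\langle\bar\varphi_B\,\bar\varphi_{B'}\rangle\ge\langle\psi(\bar\varphi_B)\,\psi(\bar\varphi_{B'})\rangle\ge b^2/2$$

for all blocks $B,B'$. By Lemma 2, $g\ge g_c$. ∎

We turn to the universality class. The inequalities above do not determine exponents, but the family (1) contains a model that can be solved. Let $q=\sqrt{2sc}$ and $0<\kappa<1/8$, and take

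$$\Gamma(\phi)=(\cosh q\phi)^{-1/s},\qquad V=\frac a2\,\phi\cdot(1+\kappa\Delta)^{-1}\phi,\tag{19}$$

where $\Delta$ is the lattice Laplacian, whose spectrum lies in $[-8,0]$. Then

$$1/\Gamma=1+c\phi^2+O(\phi^4),\qquad V=\sum_x\Big[\frac a2\phi^2+\frac K2|\nabla\phi|^2+\frac{K^2}{2a}(\Delta\phi)^2+\cdots\Big].$$

Models (3) and (19) thus differ only by higher powers of the field and higher gradients. They also share the entropic mechanism. The potential is strictly convex, and the noise-induced drift $(1-s)\varepsilon\Gamma'(\phi)$ points toward $\phi=0$.

**Theorem 3.** *On a torus, the stationary field of model (19), with $-h\sum_x\phi_x$ added to $V$, is distributed as*

$$\phi=\frac{\varepsilon q}a(1+\kappa\Delta)\sigma+\frac ha+\zeta.\tag{20}$$

*Here $\sigma$ is the nearest-neighbor Ising model with reduced coupling $J=2scK\varepsilon/a^2$ and reduced field $qh/a$. The field $\zeta$ is an independent centered Gaussian with covariance $(\varepsilon/a)(1+\kappa\Delta)$. In the thermodynamic limit the model has a continuous noise-induced transition at*

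$$\varepsilon_c=\frac{a^2\ln(1+\sqrt2)}{4scK}.\tag{21}$$

*The order parameter vanishes for $\varepsilon\le\varepsilon_c$, and for $\varepsilon>\varepsilon_c$*

$$M=\frac{\varepsilon\sqrt{2sc}}a\Big[1-\sinh^{-4}\Big(\frac{4scK\varepsilon}{a^2}\Big)\Big]^{1/8}.\tag{22}$$

*The critical exponents are $\alpha=0$ (logarithmic), $\beta=1/8$, $\gamma=7/4$, $\delta=15$, $\nu=1$ and $\eta=1/4$.*

*Proof.* We run the Hubbard–Stratonovich transformation [19] backwards. Since $\prod_x\cosh q\phi_x\propto\sum_\sigma e^{q\sigma\cdot\phi}$ with $\sigma_x=\pm1$, the distribution (2) is the marginal of

$$\exp\Big[-\tfrac12\,\phi\cdot\mathcal C^{-1}\phi+(q\sigma+h/\varepsilon)\cdot\phi\Big],\qquad\mathcal C=\frac\varepsilon a(1+\kappa\Delta).$$

Given $\sigma$, the field is Gaussian with covariance $\mathcal C$ and mean $\mathcal C(q\sigma+h/\varepsilon)$. This is (20). Integrating over $\phi$ and using $\sigma_x^2=1$ leaves the weight

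$$\exp\Big[\frac{\varepsilon q^2\kappa}a\sum_{\langle xy\rangle}\sigma_x\sigma_y+\frac{qh}a\sum_x\sigma_x\Big],$$

times a factor whose logarithm per site is analytic in $\varepsilon>0$ and $h$.

The kernel of $1+\kappa\Delta$ is nonnegative, has range one and sums to one. Therefore

$$\langle\phi_0\rangle=\frac{h+\varepsilon q\langle\sigma_0\rangle}{a},\qquad \frac{\partial\langle\phi_0\rangle}{\partial h}=\frac1a+\frac{\varepsilon q^2}{a^2}\sum_x{\rm Cov}(\sigma_0,\sigma_x).$$

For $|x|>1$, ${\rm Cov}(\phi_0,\phi_x)$ is $(\varepsilon q/a)^2$ times a local average of ${\rm Cov}(\sigma_0,\sigma_x)$. Since $J$ is proportional to $\varepsilon$, Eqs. (21) and (22) and the exponents follow from the corresponding exact results for the square-lattice Ising model [20]. ∎

The couplings in (19) decay exponentially, and the model also has a strictly local version. Place on each bond a variable $u_e$ with constant kinetic coefficient, and take

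$$V=\frac a2\sum_eu_e^2+\frac a{2(1-8\kappa)}\sum_x\Big(\phi_x-\sqrt\kappa\sum_{e\ni x}u_e\Big)^2.$$

Under $e^{-V/\varepsilon}$ the field $\phi$ has covariance $(\varepsilon/a)[1-8\kappa+\kappa(8+\Delta)]=\mathcal C$. Theorem 3 therefore holds unchanged for this strictly convex, finite-range potential.

In conclusion, the transition proposed in Ref. [3] exists on the infinite square lattice. It is unique and sharp, it is not reentrant, and its susceptibility diverges. It requires a minimum coupling, and its critical line departs from the Weiss prediction by a logarithmic factor. For the particular choice (3) we have not determined the exponents, nor proved that $M$ vanishes at $\varepsilon_c$ itself. Both questions are settled for the neighboring model (19). There the noise intensity is exactly proportional to the inverse temperature of an Ising model, which gives a solved example of an inverted phase diagram in the Ising universality class.
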